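\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pcv}{\mathcal{P}(\vec{\lambda})}
\newcommand{\Pics}{\mathcal{P}ic^{\,n}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
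\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conf}{Conf}

\title{A short proof of \'etale cohomological stability \\
for maps to a weighted projective stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Banerjee, Park and Schmitt
for the $\ell$-adic cohomology of $\Hom_n(C,\Pcv)$, the stack of degree $n$
maps from a curve of genus $g$ to a weighted projective stack. The statement
needs a correction. As printed it holds for $g\le 1$ and fails for every
$g\ge 2$, because one relation lacks a term involving the theta class. We prove
the corrected statement in all genera and in the whole original range, with its
products and Galois action. The proof uses the coproduct on a Koszul complex,
which lets us read off every differential from a single Chern class.
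\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth projective geometrically connected curve of genus $g$ over
a field $K$. Let $N\ge 1$, and let $\vec\lambda=(\lambda_0,\dots,\lambda_N)$ be
positive integers invertible in $K$. The weighted projective stack $\Pcv$ is the
quotient of $\mathbb{A}^{N+1}\setminus 0$ by $\Gm$ acting with these weights.
Maps of degree $n\geq 1$ from $C$ to $\Pcv$ are therefore parametrized by the
stack
\[
\Hom_n(C,\Pcv)=\Big\{(L,s):\ \deg L=n,\ \
s\in H^0\big(C,\textstyle\bigoplus_i L^{\otimes\lambda_i}\big)
\text{ vanishes nowhere}\Big\}.
\]
Its stable cohomology is the subject of the main theorem of Banerjee, Park and
Schmitt \cite{BPS}. The purpose of this note is to compute that cohomology by a
short and direct argument.

\paragraph{Notations:} Cohomology is taken over $\overline K$ with coefficients
in $\Ql$, where $\ell\neq\operatorname{char}K$. The part of a bigraded object in
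bidegrees $(-p,*)$ is its \emph{column $p$}. Bidegree $(-p,q)$ has total degree
$q-p$, and graded commutativity refers to total degree. We write $J$ for the
Jacobian of $C$. Its cohomology is the exterior algebra on a symplectic basis
$\gamma_1,\dots,\gamma_{2g}$ of $H^1(J)$, and
$\theta=\sum_{i=1}^g\gamma_i\gamma_{g+i}$ is the theta class.

\medskip

Consider the bigraded algebra
\[
B_0=\frac{H^*(J)[h]}{(h^N)}\otimes\wedge\Ql\{t\}\otimes
\Sym\Ql\{\alpha_1,\dots,\alpha_{2g}\},
\]
in which $H^i(J)$ has bidegree $(0,i)$ and the other generators are as follows.
\[
\begin{array}{c|ccc}
 & h & t & \alpha_1,\dots,\alpha_{2g}\\ \hline
\text{bidegree} & (0,2) & (-1,2N+2) & (-1,2N+1)\\
\text{Galois module spanned} & \Ql(-1) & \Ql(-N-1) & H^1(J)(-N)
\end{array}
\]
In particular the $\alpha_i$ are pure of weight $2N+1$. For $n\ge 2g$,
\cite[Main Theorem 1.1]{BPS} asserts that there is a spectral sequence of
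algebras converging to $H^*(\Hom_n(C,\Pcv))$ which collapses at $E_2$ in the
columns $p\le n-2g$, and that this part of $E_2$ is the quotient of $B_0$ by its
columns $p>n-2g$.

This assertion is false for $g\ge 2$; see Corollary \ref{cor:betti}, and Remark
\ref{rmk:readings} for other readings of the word ``quotient''. To repair it we
keep the generators, change the relation and add a differential. Put
\[
B=\frac{H^*(J)[h]}{(h^N-\theta h^{N-1})}\otimes\wedge\Ql\{t\}\otimes
\Sym\Ql\{\alpha_1,\dots,\alpha_{2g}\},
\]
and let $d$ be the derivation of $B$ which vanishes on column $0$ and satisfies
\[
dt=h^{N+1},\qquad d\alpha_i=\gamma_ih^N .
\]
The pair $(B,d)$ depends neither on $n$ nor on the values of the $\lambda_i$.

\begin{Mthm}[Cohomological stability]\label{thm:main}
Let $n\ge 2g$ and set $m=n\cdot\min_i\lambda_i-2g+1$. There is a second quadrant
spectral sequence of algebras with Galois action
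\[
E_r^{-p,q}\Longrightarrow H^{q-p}(\Hom_n(C,\Pcv))
\]
and a Galois equivariant homomorphism of bigraded algebras $H(B,d)\to E_2$ such
that
\[
H(B,d)^{-p,q}\xrightarrow{\ \sim\ }E_2^{-p,q}=E_\infty^{-p,q}
\qquad\text{for all $q$ and all $p<m$.}
\]
If $g\le 1$, then $H(B,d)\cong B_0$ as bigraded algebras with Galois action.
\end{Mthm}

The range $p<m$ contains the range $p\le n-2g$ of \cite{BPS}, and is larger when
every $\lambda_i$ exceeds $1$. For the projective line the same argument gives
the whole cohomology ring, and so recovers \cite[Theorem 1.2]{BPS}.

\begin{thm}\label{thm:line}
For every $n\ge 1$ there is a Galois equivariant isomorphism of graded algebras
$H^*(\Hom_n(\Pb^1,\Pcv))\cong\Ql[h]/(h^N)\otimes\wedge\Ql\{t\}$, where
$\deg h=2$ and $\deg t=2N+1$.
\end{thm}

In higher genus the differential $d$ is visible in the Betti numbers. Hence no
other choice of spectral sequence can restore the printed statement.

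\begin{cor}\label{cor:betti}
Let $n\ge 2g$, and grade $B$ and $B_0$ by total degree.
\begin{enumerate}[(a)]
\item For $k<(2N-1)m$ we have $\dim H^k(\Hom_n(C,\Pcv))=\dim H^k(B,d)$.
\item If $g\ge2$ and $m\ge 3$, then
$\dim H^{2N}(\Hom_n(C,\Pcv))=\dim B_0^{2N}-2g$. In particular the assertion of
\cite{BPS} recalled above fails whenever $g\ge 2$ and $n\ge 2g+2$.
\end{enumerate}
\end{cor}

For example, $\Hom_n(C,\mathcal{P}(4,6))$ is the moduli stack of stable elliptic
surfaces over $C$ with discriminant of degree $12n$. For $g\ge 2$ and $n\ge 2g$
its second Betti number is $\binom{2g}{2}$, whereas $B_0$ would give
$\binom{2g}{2}+2g$.

\subsection*{Methods}

The Hom-stack is the complement of the image of a finite map $\pi\colon Z\to X$.
Here $X$ parametrizes nonzero sections and $Z$ parametrizes nonzero sections with
a marked zero. The exterior algebra on $\pi_*\Ql$ resolves the extension by zero
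of the constant sheaf on the Hom-stack, as one sees on stalks. Its coproduct
makes the resulting spectral sequence multiplicative from the first page on. In
the stable range that page is generated by columns $0$ and $1$, so the Leibniz
rule determines $d_1$. We check this over configurations of \emph{distinct}
points, where only Riemann--Roch and a Gysin sequence are needed. The relations
among the generators form an acyclic complex and never have to be computed.

Compared with \cite{BPS}, we thus do without the category $\Delta S$,
cohomological descent, the hypercover and its face maps, the weighted projective
bundle formula, the Chern classes of Picard bundles, and the calculation of Gysin
maps column by column. No result of \cite{BPS} or \cite{Ban} is used.

\paragraph{Context and connection to other works.}
\begin{itemize}
\item \textit{Resolutions of discriminants:} Additively, our resolution is a form
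of the complex of sign-isotypic sheaves introduced by Banerjee \cite{Ban} and
used in \cite{BPS}. Das and Howe \cite{DH} derive such spectral sequences from an
inclusion--exclusion principle for partially ordered schemes. Sign-twisted
cohomology of configuration spaces has been central to the subject since
Vassiliev \cite{Vas}. Lemma \ref{lem:sign} and degeneration by weights are
standard; compare \cite{BPS,DH}. When $Z$ is a disjoint union of submanifolds of
$X$, the counterpart of Proposition \ref{prop:koszul} is the multiplicative
Mayer--Vietoris spectral sequence of Zakharov \cite{Zak}; see also Yuzvinsky
\cite{Yuz} for linear arrangements. What we add is the use of the coproduct for a
finite map, and the comparison with a free algebra in Section \ref{sec:stable}.

\item \textit{Spaces of continuous maps:} For $K=\mathbb{C}$ and target $\Pb^N$,
Segal \cite{Seg} showed that holomorphic and continuous maps have the same
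homology in a range of degrees; see also Kallel and Milgram \cite{KM} and
Aumonier \cite{Aum}. In that case the free algebra $A$ of Section
\ref{sec:stable} is Haefliger's model for the space of continuous maps
\cite{Hae,MR}. The shape of our answer is therefore known in topology, which
gives an independent check on the correction. The correction applies equally to
\cite[Theorem 3]{Ban}, which treats the target $\Pb^N$.
\end{itemize}

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects the standard facts that we use.
\item Section \ref{sec:koszul} attaches a spectral sequence of algebras to a
finite morphism.
\item Section \ref{sec:stable} proves Main Theorem \ref{thm:main} and Theorem
\ref{thm:line}.
\item Section \ref{sec:betti} proves Corollary \ref{cor:betti}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use the usual formalism of $\ell$-adic sheaves on stacks \cite{LO}, including
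the K\"unneth formula, the Thom isomorphism for a smooth pair, and the Gysin
sequence of a vector bundle. Let $S$ be a separated Deligne--Mumford stack of
finite type over $K$, and $\Gc$ a constructible sheaf on it. We need the
following facts.

\begin{enumerate}[(F1)]
\item The group $H^i_c(S)$ has weights $\le i$ (\cite[3.3.4]{Del}, applied to the
coarse space), and $H^i_c(S,\Gc)=0$ for $i>2\dim\operatorname{supp}\Gc$. Weights
are defined by descending to a finitely generated subfield of $K$ and spreading
out.
\item If $S$ is smooth of pure dimension $D$, then $\Ext^q(\Gc,\Ql)$ is dual to
$H_c^{2D-q}(S,\Gc)(D)$.
\item Let $Y\subset C^p\times S$ be closed, with projection $f\colon Y\to S$.
Poincar\'e duality for $C^p\times S\to S$ says that integration over $C^p$ gives
an isomorphism
\[
H_Y^{q+2p}(C^p\times S)(p)\xrightarrow{\ \sim\ }\Ext^q(Rf_*\Ql,\Ql).
\]
\end{enumerate}

A superscript $\sgn$ denotes the summand on which the symmetric group
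$\mathfrak{S}_p$ acts by the sign character. Placing a graded module $M$ in
column $1$ reverses the parity of its degrees. Antisymmetrization then identifies
its $p$th graded symmetric power with $(M^{\otimes p})^{\sgn}$. The Koszul signs
in this identification depend only on the parities of the factors, by the same
rule for every $M$, and we leave them out of the notation.

Let $\Conf_p\subset C^p$ be the open set of tuples of distinct points.

\begin{lem}\label{lem:sign}
Let $Y\subset C^p\times S$ be closed and $\mathfrak{S}_p$-stable, and let
$Y^\circ$ be its part over $\Conf_p$. Then restriction is an isomorphism
\[
H^*_Y(C^p\times S)^{\sgn}\xrightarrow{\ \sim\ }
H^*_{Y^\circ}(\Conf_p\times S)^{\sgn}.
\]
In particular $H^*(C^p)^{\sgn}=H^*(\Conf_p)^{\sgn}$.
\end{lem}

\begin{proof}
Put $Y'=Y\setminus Y^\circ$. By the long exact sequence of cohomology with
supports and (F3), it suffices to show that the derived direct image of the
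constant sheaf under $Y'\to S$ has no sign part. This map factors through the
finite map $Y'\to\Sym^pC\times S$. A stalk of the direct image under the latter
consists of the functions on a set of tuples, each having a repeated entry. An
alternating function vanishes on such tuples.
\end{proof}

Let $\Pics$ be the \emph{stack} of line bundles of degree $n$ on $C$, and $\Lc$
the universal line bundle on $C\times\Pics$. Let $\omega\in H^2(C)$ be the class
of a point. The K\"unneth decomposition of $c_1(\Lc)$ has the form
\begin{equation}\label{eq:c1}
c_1(\Lc)=\eta+\gamma+n\omega,\qquad
\eta\in H^2(\Pics),\quad\gamma\in H^1(C)\otimes H^1(\Pics).
\end{equation}
Being canonical, the three components are Galois invariant after one Tate twist.
The next lemma is classical; compare \cite[Chapter VIII, \S2]{ACGH}.

\begin{lem}\label{lem:pic}
We have $H^*(\Pics)=H^*(J)[\eta]$. The map $a\mapsto\int_Ca\gamma$ is an
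isomorphism $H^1(C)\to H^1(J)$, and $\gamma^2=-2\omega\theta$.
\end{lem}

\begin{proof}
Over $\overline K$, taking the fibre of a line bundle at a point of $C$ gives
$\Pics\cong\Pic^nC\times B\Gm$, and $\eta$ is the generator of $H^*(B\Gm)$. Also
$H^*(\Pic^nC)=H^*(J)$ canonically, since translations act trivially on
cohomology.

An Abel--Jacobi map $C\to\Pic^nC$ is an isomorphism on $H^1$. It pulls a
Poincar\'e bundle back to the line bundle of the diagonal in $C\times C$, up to
line bundles from the two factors. So it pulls $\gamma$ back to the middle
K\"unneth component of the diagonal, which is a nondegenerate tensor. Thus
$\gamma=\sum a_i\otimes\gamma_i$, where $(a_i)$ is a symplectic basis of $H^1(C)$
with $a_ia_{g+i}=\omega$ and $(\gamma_i)$ is a basis of $H^1(J)$. This is the
basis meant in the introduction. Finally
$\gamma^2=-\sum_{i,j}a_ia_j\otimes\gamma_i\gamma_j=-2\omega\theta$.
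\end{proof}

\section{The Koszul complex of a finite morphism}\label{sec:koszul}

Let $X$ be a smooth separated Deligne--Mumford stack of finite type and pure
dimension $D$ over $K$. Let $\pi\colon Z\to X$ be a finite representable
morphism, let $j\colon U\to X$ be the complement of its image, and put
$\Fc=\pi_*\Ql$. Write $Z_p$ for the $p$-fold fibre product of $Z$ over $X$. The
direct image of $\Ql$ under $Z_p\to X$ is $\Fc^{\otimes p}$.

\begin{prop}\label{prop:koszul}
There is a spectral sequence of graded commutative algebras with Galois action,
with finitely many nonzero columns,
\[
E_1^{-p,q}=\Ext^q(\wedge^p\Fc,\Ql)=\Ext^q(\Fc^{\otimes p},\Ql)^{\sgn}
\Longrightarrow H^{q-p}(U).
\]
It has the following properties.
\begin{enumerate}[(a)]
\item Column $0$ of $E_1$ is $H^*(X)$, acting on the other columns in the usual
way. The product of $v_1,\dots,v_p$ in column $1$ is the antisymmetrization of
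$v_1\otimes\dots\otimes v_p$.
\item On column $1$, the differential $d_1$ is induced by the unit $\Ql\to\Fc$.
\item $E_1^{-p,q}$ has weights $\ge q$.
\end{enumerate}
\end{prop}

\begin{proof}
The stalk of $\Fc$ at a geometric point $x$ is the space of functions on the
finite set $\pi^{-1}(x)$. Let $\xi\in H^0(X,\Fc)$ be the constant function $1$,
and form the bounded complex
\[
\Kc=\big(\Ql\xrightarrow{\ \xi\ }\Fc\xrightarrow{\ \xi\wedge\ }\wedge^2\Fc
\xrightarrow{\ \xi\wedge\ }\cdots\big),\qquad\Kc^p=\wedge^p\Fc .
\]
If $x\in U$, then $\Fc_x=0$. Otherwise $\xi_x$ is part of a basis of $\Fc_x$, so
$\Kc_x$ is exact. Hence $j_!\Ql\to\Kc$ is a quasi-isomorphism and
$\Ext^*(\Kc,\Ql)=H^*(U)$. The filtration by the subcomplexes $\Kc^{\ge p}$ gives
the spectral sequence. It is canonical, and so Galois equivariant.

Let $\Delta\colon\Kc\to\Kc\otimes\Kc$ be the coproduct of the exterior algebra,
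that is, the map of graded algebras with $\Delta(f)=f\otimes1+1\otimes f$ for
$f\in\Fc$. It is a map of complexes, because
\[
\Delta(\xi\wedge w)=(\xi\otimes1+1\otimes\xi)\,\Delta(w).
\]
It respects the filtrations, and it is coassociative and graded cocommutative. It
also extends the isomorphism $j_!\Ql\cong j_!\Ql\otimes j_!\Ql$, which induces
the cup product of $H^*(U)$. So the product $vw=(v\otimes w)\circ\Delta$ makes
the spectral sequence one of graded commutative algebras, converging to $H^*(U)$
as an algebra.\footnote{On cochains this reads as follows. The construction of
$\Kc$ and $\Delta$ works with coefficients $\Lambda=\mathbb{Z}/\ell^\nu$. An
injective resolution $\Lambda\to\mathcal{I}$ is a homotopy equivalence on stalks,
as $\Lambda$ is self-injective. So the product of $\Lambda$ extends to a chain
map $\mathcal{I}\otimes\mathcal{I}\to\mathcal{I}$. Together with $\Delta$, this
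gives the double complex $\Hom(\Kc^p,\mathcal{I}^q)$ a bigraded product
satisfying the Leibniz rule. From $E_1$ on, the terms of its spectral sequence
are finite groups, so one may pass to the limit over $\nu$ and invert $\ell$.}

The composite of $\Fc^{\otimes p}\to\wedge^p\Fc$ with the component
$\wedge^p\Fc\to\Fc^{\otimes p}$ of the iterated coproduct is
$\sum_\sigma\sgn(\sigma)\sigma$. This gives (a), and (b) holds by construction.
By (F2), $E_1^{-p,q}$ is a summand of the dual of $H_c^{2D-q}(Z_p)(D)$. So (c)
follows from (F1).
\end{proof}

\section{Stable cohomology of the Hom-stack}\label{sec:stable}

Let $n\ge 2g$. On $C\times\Pics$ put
\[
\Ec=\bigoplus_{i=0}^N\Lc^{\otimes\lambda_i},\qquad
\eps=c_{N+1}(\Ec)=\lambda_0\cdots\lambda_N\cdot c_1(\Lc)^{N+1}.
\]
By Riemann--Roch, the spaces $\bigoplus_iH^0(C,L^{\otimes\lambda_i})$ form a
vector bundle $V$ over $\Pics$. Let $X$ be the complement of its zero section.
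\'Etale locally over $\Pic^nC$ it is a product with a weighted projective stack,
so it is a smooth separated Deligne--Mumford stack.

Let $Z\subset C\times X$ be the zero locus of the universal section of $\Ec$. A
nonzero section has finitely many zeros, so $\pi\colon Z\to X$ is finite. The
complement of its image is $U=\Hom_n(C,\Pcv)$. From now on $E_r$ denotes the
spectral sequence of Proposition \ref{prop:koszul} for this map.

\subsection{Proof of Main Theorem \ref{thm:main}}

\begin{enumerate}[wide,label=\arabic*.,itemsep=1.5ex]

\item \textit{A map from a free algebra to $E_1$.}
The stack $Z_p\subset C^p\times X$ is the locus where
$s(x_1)=\dots=s(x_p)=0$. By (F3),
\begin{equation}\label{eq:E1}
E_1^{-p,q}=H^{q+2p}_{Z_p}(C^p\times X)(p)^{\sgn}.
\end{equation}
Integration over $C^p$ is the tensor product of the integrations over its
factors. So Proposition \ref{prop:koszul}(a) says that the product of
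$v_1,\dots,v_p\in H^*_Z(C\times X)$ is the antisymmetrization of the cup product
$\pr_1^*v_1\cdots\pr_p^*v_p$. Part (b) says that $d_1$ acts on column $1$ by
forgetting the support and integrating over $C$.

Put $R=H^*(\Pics)$. Let $A$ be the free graded commutative $R$-algebra on the
$R$-module $H^*(C\times\Pics)(-N)$. We write $[a]$ for the generator given by a
class $a$ of degree $k$, and place it in bidegree $(-1,k+2N)$. Let $d$ be the
$R$-linear derivation of $A$ with
\[
d[a]=\int_Ca\eps .
\]
Let $u\in H_Z^{2N+2}(C\times X)(N+1)$ be the pullback of the Thom class of $\Ec$
along the universal section. It becomes $\eps$ when the support is forgotten.
Hence the pullback $R\to H^*(X)$ and the rule $[a]\mapsto au$ define a Galois
equivariant map of bigraded algebras
\[
\phi\colon A\to E_1
\]
with $\phi d=d_1\phi$. Indeed, by the Leibniz rule it is enough to know this
identity on generators.

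\item \textit{The image and kernel of $\phi$.}
In this step and the next we omit Tate twists. By the K\"unneth formula and Lemma
\ref{lem:sign}, column $p$ of $A$ is
\[
A_p=H^*(C^p\times\Pics)^{\sgn}=H^*(\Conf_p\times\Pics)^{\sgn}.
\]
Write $u_i$ and $\eps_i$ for the pullbacks of $u$ and $\eps$ along the $i$th
projection $C^p\to C$. Apply Lemma \ref{lem:sign} to \eqref{eq:E1} as well. By
the description of the product in Step 1, $\phi$ is given in column $p$, up to a
sign depending only on the bidegree, by
\begin{equation}\label{eq:phi}
H^*(\Conf_p\times\Pics)^{\sgn}\longrightarrow
H^*_{Z_p^\circ}(\Conf_p\times X)^{\sgn},\qquad a\longmapsto a\,u_1\cdots u_p .
\end{equation}

Now let $p\le m$. Each line bundle $L^{\otimes\lambda_i}(-x_1-\dots-x_p)$ has
degree at least $2g-1$, so its $H^1$ vanishes. Hence evaluation at
$x_1,\dots,x_p$ gives an exact sequence of vector bundles on
$\Conf_p\times\Pics$,
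\[
0\longrightarrow V_p\longrightarrow V\longrightarrow
\Ec_{x_1}\oplus\dots\oplus\Ec_{x_p}\longrightarrow0 .
\]
Thus $Z_p^\circ$ is the complement of the zero section in $V_p$. It is cut out
transversally in $\Conf_p\times X$, and its Thom class is $u_1\cdots u_p$. The
Thom isomorphism therefore turns \eqref{eq:phi} into the sign part of the
pullback $H^*(\Conf_p\times\Pics)\to H^*(V_p\setminus0)$.

Let $e_p$ be the top Chern class of $V_p$. It is $\mathfrak{S}_p$-invariant, and
$e_0\in R$ is the top Chern class of $V$. The Whitney formula gives
\begin{equation}\label{eq:whitney}
e_p\,\eps_1\cdots\eps_p=e_0 .
\end{equation}
The automorphism group $\Gm$ of a line bundle acts on the fibre of $V$ with the
nonzero weights $\lambda_i$. So $e_0$, as a polynomial in $\eta$, has a nonzero
scalar as its leading coefficient. It is therefore not a zero divisor in
$H^*(\Conf_p\times J)[\eta]$, and neither is any factor in \eqref{eq:whitney}.
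The Gysin sequence of $V_p$ now gives
$H^*(V_p\setminus0)=H^*(\Conf_p\times\Pics)/(e_p)$. Taking sign parts, we obtain
exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow e_pA_p\longrightarrow A_p\xrightarrow{\ \phi\ }E_1^{-p,*}
\longrightarrow0\qquad(p\le m).
\end{equation}

\item \textit{The kernel is acyclic.}
Define an $R$-algebra endomorphism $\mu$ and an $R$-linear derivation $\partial$
of $A$ by
\[
\mu[a]=[a\eps],\qquad\partial[a]=\int_Ca .
\]
Then $\mu d=\partial\mu$, since this holds on generators. On $A_p$ the map $\mu$
is multiplication by $\eps_1\cdots\eps_p$. So for $p\le m$ it maps $e_pA_p$
bijectively onto $e_0A_p$, by \eqref{eq:whitney}. In the columns $p\le m$, the
complex $(\ker\phi,d)$ is thus isomorphic to $(e_0A,\partial)$.

The latter complex is exact: since $\partial[\omega]=1$, every cycle $x$ equals
$\partial([\omega]x)$. Hence $\ker\phi$ has no cohomology in the columns $p<m$.
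By the long exact sequence of \eqref{eq:ses}, the algebra map $H(A,d)\to E_2$ is
bijective in those columns.

\item \textit{Collapse.}
Each generator of $A$ is pure of weight equal to its second degree, so $A^{-p,q}$
is pure of weight $q$. By \eqref{eq:ses}, so is $E_r^{-p,q}$ for $p\le m$.
Suppose that a differential
\[
d_r\colon E_r^{-p,q}\to E_r^{-p+r,\,q-r+1},\qquad r\ge2,
\]
starts or ends in a column $<m$. In both cases its target lies in such a column,
and so is pure of weight $q-r+1<q$. Its source has weights $\ge q$ by Proposition
\ref{prop:koszul}(c). Hence $d_r=0$, and $E_2^{-p,q}=E_\infty^{-p,q}$ for $p<m$.

\item \textit{Identifying $H(A,d)$.}
By Lemma \ref{lem:pic} we have $(\gamma+n\omega)^2=-2\omega\theta$ and
$(\gamma+n\omega)^3=0$. So \eqref{eq:c1} and the binomial theorem give
\[
c_1(\Lc)^{N+1}=\eta^{N+1}+(N+1)\,\eta^N\gamma
+(N+1)\,\eta^{N-1}(n\eta-N\theta)\,\omega .
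\]
Put $h=n\eta/N$. Let $z$ and $t$ be suitable nonzero multiples of $[1]$ and
$[\omega]$, and use Lemma \ref{lem:pic} to choose a suitable basis $(\alpha_i)$
of $[H^1(C)]$. Then
\begin{equation}\label{eq:model}
\begin{gathered}
A=H^*(J)[h]\otimes\wedge\Ql\{z,t\}\otimes\Sym\Ql\{\alpha_1,\dots,\alpha_{2g}\},\\
dz=h^N-\theta h^{N-1},\qquad d\alpha_i=\gamma_ih^N,\qquad dt=h^{N+1}.
\end{gathered}
\end{equation}
Here $t$ spans $H^2(C)(-N)$ and the $\alpha_i$ span $H^1(C)(-N)$. So the
bidegrees and Galois actions are those of the table in Section \ref{sec:intro}.

Let $A'\subset A$ be the subalgebra on all the generators except $z$. As a
complex, $A=A'\oplus zA'$ is the cone of multiplication by $dz$ on $A'$. This
multiplication is injective, because $dz$ is monic in $h$. Hence the algebra map
$A\to A'/(dz)=B$ sending $z$ to $0$ is a quasi-isomorphism, and
$H(A,d)=H(B,d)$.

Finally let $g\le1$. Then $\theta\gamma_i=\theta^2=0$. In $B$ we therefore have
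$d\alpha_i=\gamma_i\theta h^{N-1}=0$ and $dt=\theta^2h^{N-1}=0$. Moreover
$h^N-\theta h^{N-1}=(h-\theta/N)^N$. Taking $h-\theta/N$ as the new generator
identifies $H(B,d)=B$ with $B_0$. \qed
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:line}}

Let $C=\Pb^1$. Then $m\ge2$, and $A_p=0$ for $p\ge3$ by \eqref{eq:model}. On
$\Pb^1$ the dimension of the space of sections of a line bundle depends only on
its degree. So for every $p$, the stack $Z_p^\circ$ is the complement of the zero
section in a vector bundle over $\Conf_p\times\Pics$. By Lemma \ref{lem:sign} and
the Thom isomorphism, column $p$ of $E_1$ is a shift of $H^*(Z_p^\circ)^{\sgn}$.
By the Gysin sequence this vanishes when $A_p$ does.

Thus $A$ and $E_1$ both vanish in the columns $p>m$, and Step 3 applies to all
columns. We get $E_2=B_0$. This lies in columns $0$ and $1$, so
$E_2=E_\infty$. Column $0$ of $E_\infty$ is a subring $\Ql[h]/(h^N)$ of $H^*(U)$.
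The class $t$ spans $H^{2N+1}(U)$ and has square zero, as its degree is odd. The
resulting algebra map $B_0\to H^*(U)$ is an isomorphism on associated graded
algebras, and so is an isomorphism. \qed

\section{Stable Betti numbers}\label{sec:betti}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
(a) The complex $\Kc$ is exact in positive degrees. So $\Kc^{\ge m}$ is
quasi-isomorphic to $\Gc[-m]$ for a subsheaf $\Gc$ of $\wedge^m\Fc$. The stalks
of $\Gc$ vanish outside the image of $Z_m^\circ$, which has dimension at most
$\dim X-mN$ by Step 2. By (F1) and (F2),
\[
\Ext^k(\Kc^{\ge m},\Ql)=\Ext^{k+m}(\Gc,\Ql)=0\qquad\text{for }k<(2N-1)m .
\]
For such $k$ the map $\Ext^k(\Kc/\Kc^{\ge m},\Ql)\to H^k(U)$ is therefore onto.
In other words, only the columns $p<m$ of $E_\infty$ contribute to $H^k(U)$. The
columns $p\ge m$ of $B$ also vanish in total degree $k$, since they lie in total
degrees $\ge2Nm$. Now apply Main Theorem \ref{thm:main}.

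(b) As $m\ge3$, part (a) applies to $k=2N$. The algebras $B$ and $B_0$ have the
same dimension in each bidegree. The space $B^{2N-1}$ lies in column $0$, so $d$
vanishes on it. The space $B^{2N}$ is the direct sum of its part in column $0$
and the span of the $\alpha_i$. For $g\ge2$ the $2g$ elements
$d\alpha_i=\gamma_i\theta h^{N-1}$ are linearly independent. Hence
$\dim H^{2N}(B,d)=\dim B_0^{2N}-2g$.

If $n\ge2g+2$, then $m\ge3$. The assertion of \cite{BPS} would make columns $0$
and $1$ of $E_\infty$ equal to those of $B_0$. That would force
$\dim H^{2N}(U)\ge\dim B_0^{2N}$, a contradiction.
\end{proof}

\begin{rmk}
The discrepancy arises in the computation of $d_1$ on column $1$ in
\cite[\S4]{BPS}. There the class $\pi_*[Z]$ of the discriminant is taken to be a
multiple of $h^N$. By \eqref{eq:model} it is a multiple of $h^N-\theta h^{N-1}$.
\end{rmk}

\begin{rmk}\label{rmk:readings}
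The statement in \cite{BPS} calls the truncated $E_2$ ``a quotient'' of $B_0$
modulo the columns $p>n-2g$. We have read this as the quotient by exactly those
columns. That is what the proof in \cite{BPS} computes, and what
\cite[Theorem 3]{Ban} states. Main Theorem \ref{thm:main} also settles two weaker
readings for $g\ge2$.

If one asks only for a surjection of bigraded Galois modules from $B_0$ onto the
columns $p<m$ of $E_2$, then the statement is true. The Galois group acts on
$(B,d)$ and on $B_0$ through the reductive group of symplectic similitudes of
$H^1(J)$. As bigraded representations of this group $B$ and $B_0$ are isomorphic,
and every subquotient of a representation is a quotient.

If one asks for a surjection of bigraded algebras, then there is none once
$m\ge2$. We saw above that $E_2^{-1,2N+1}=0$, so such a map would kill the
$\alpha_i$. Its image in bidegree $(-1,2N+2)$ would then be spanned by the image
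of $t$. But the cycles $\gamma_i\alpha_i$ give $2g$ independent classes in that
bidegree.
\end{rmk}

\end{document}
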